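\documentclass[letterpaper,11pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,mathtools,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Lie}{\mathsf{Lie}_n}
\newcommand{\lnaft}{\mathsf{Lie}_n\mathsf{Alg}^{\mathrm{fin}}}
\newcommand{\Algd}{\mathsf{Lie}_n\mathsf{Algd}}
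\newcommand{\eps}{\epsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\CE}{\mathrm{CE}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\free}[1]{\langle #1\rangle}

\title{A functorial model for the homotopy theory of finite type\\ Lie $n$-algebras and Lie $n$-algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rogers showed that finite type Lie $n$-algebras over a field of characteristic zero, with weak $L_\infty$-morphisms, form a category of fibrant objects. He asked whether it has functorial path objects, and whether it is almost a model category. We prove that it satisfies every model category axiom except the one on limits and colimits, with functorial factorizations that stay within finite type. The same holds for Lie $n$-algebroids over a commutative ring $R$ if and only if the positive integers up to $n/2$ are invertible in $R$ and those up to $(n+1)/2$ are not zero divisors. In particular, Rogers' theorem holds over a field of characteristic $p$ exactly when $n\le 2p-2$, and over $\Z$ exactly when $n\le 3$. We also show that smooth Lie $n$-algebroids over varying base manifolds form an incomplete category of fibrant objects with functorial path objects.
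\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A Lie $n$-algebra is an $L_\infty$-algebra concentrated in degrees $0,\dots,n-1$. Those of finite type are the infinitesimal objects of higher Lie theory. Henriques \cite{Hen} integrated them to simplicial Banach manifolds, and Rogers and Wolfson \cite{RW} to finite-dimensional ones. The relevant morphisms are the weak $L_\infty$-morphisms, and the resulting category $\lnaft$ lacks most limits and colimits. Nevertheless, Rogers \cite[Thm.\ 5.2]{Rog} proved that over a field of characteristic zero it is a category of fibrant objects (CFO) in the sense of Brown \cite{Brown}. The weak equivalences are the $L_\infty$-quasi-isomorphisms, and the fibrations are the morphisms whose linear part is onto in positive degrees. This is the homotopy theory in which integration is studied in \cite{RZ,RW}.

Two questions are left open in \cite{Rog}. The first concerns functoriality \cite[Sec.\ 3.3]{Rog}. The path objects constructed there are of finite type, but are not known to be functorial. The usual path object $L\otimes\Q[t,dt]$ is functorial, but it is infinite-dimensional even after truncation. The second question, raised at the end of \cite[Sec.\ 5]{Rog}, is whether $\lnaft$ is ``almost'' a model category, meaning that it satisfies Quillen's axioms apart from the existence of limits and colimits. Lef\`evre-Hasegawa \cite{LH} proved such a statement for $A_\infty$-algebras, and Vallette \cite{Val} for homotopy algebras over a Koszul operad in characteristic zero. In both cases the complexes are unbounded.

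One may also ask how far the theorem depends on the base. For $L_\infty$-algebroids there is Nuiten's semi-model structure \cite{Nui}. Pi\v{s}talo \cite{Pis} has recently obtained factorizations and lifting properties in a CFO of strong homotopy Lie--Rinehart pairs. Jiang \cite{Jia} has shown that transitive $L_\infty$-algebroids over a dg manifold form a CFO. Behrend, Liao and Xu \cite{BLX} treat dg manifolds in the opposite range of degrees, with path objects that depend on a connection. All of these results are in characteristic zero, and none concerns the category of finite rank objects in degrees $0,\dots,n-1$.

In this paper we answer both questions affirmatively, and we determine exactly the base rings over which the answers hold.

\subsection*{Overview and main results}

We describe a Lie $n$-algebra by its Chevalley--Eilenberg algebra. This makes sense over any commutative ring $R$, and it includes Lie $n$-algebroids (Sec.\ \ref{sec:cats}). We keep the weak equivalences and fibrations of \cite{Rog}. A morphism is a \textbf{cofibration} if its linear part is split injective in degrees $\le n-2$. The main result (Thm.\ \ref{thm:main}) is the following.

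\begin{theorem*}
Let $1\le n\le\infty$ and let $R$ be a commutative ring. The following are equivalent.
\begin{enumerate}[(i)]
\item Every positive integer $j\le n/2$ is invertible in $R$, and no positive integer $j\le (n+1)/2$ is a zero divisor in $R$.
\item Every morphism of finite type Lie $n$-algebroids over $R$ factors as a weak equivalence followed by a fibration.
\item Finite type Lie $n$-algebroids over $R$ satisfy all the model category axioms except the one on limits and colimits, and both factorizations are functorial.
\end{enumerate}
The same equivalence holds for Lie $n$-algebras. If $R$ is a field or a Dedekind domain, then these conditions hold if and only if finite type Lie $n$-algebras over $R$ form a CFO. In that case the CFO has functorial path objects.
\end{theorem*}

For a field of characteristic $p$, condition (i) reads $n\le 2p-2$. In positive characteristic there is a second reasonable definition of a Lie $n$-algebra, by multilinear brackets. For that definition the exact range is $n\le 2p-3$ (Remark \ref{rmk:pd}). The axiom on limits and colimits fails for every $n$ (Remark \ref{rmk:coprod}).

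In Sec.\ \ref{sec:lna} we prove the lifting axioms, and in Sec.\ \ref{sec:pullbacks} we construct pullbacks. Both use obstruction theory and changes of coordinates of the kind found in \cite{Val,Rog}. The main construction is the functorial path object of Sec.\ \ref{sec:path}. It is a truncation of a variant of Chen's reduced bar construction \cite{Chen}, from which we remove the letters of degree one as well as those of degree zero. Their removal makes the result of finite type, with no nilpotency assumption. Our recursive description of it by a contracting homotopy goes back to Cartan \cite{Car}. Thresholds near $2p$ are familiar from Harrison homology \cite{Barr} and tame homotopy theory \cite{Dwy}, and the general failure of lifting for commutative cochain algebras modulo $p$ is known \cite{Men}.

We prove the main theorem in Sec.\ \ref{sec:main}. In Sec.\ \ref{sec:small} we give a second, much smaller functorial path object in characteristic zero. We also show that path objects of the smallest possible size cannot be functorial when $n\ge 6$. Our path objects differ from those of \cite{Rog}, and we do not decide whether the particular complexes used there carry a functorial structure. Finally, in Sec.\ \ref{sec:smooth} we let the base manifold vary.

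\section{Preliminaries and notation}

\subsection{Cochain algebras}

We fix a commutative ground ring $\kk$ and $n\in\{1,2,\dots\}\cup\{\infty\}$. A \textbf{cdga} is a non-negatively graded, graded commutative cochain algebra over $\kk$ in which odd elements square to zero. We write $S_R(V)$ for the free graded $R$-algebra of this kind on a graded $R$-module $V$. We say $V$ is of \textbf{finite type} if each $V^i$ is finitely generated and projective.

For a cdga $A$, let $A^+$ be the ideal of elements of positive degree. Elements of $(A^+)^2$ are \textbf{decomposable}, and $QA:=A^+/(A^+)^2$. The differential of $A$ need not be $A^0$-linear, but the induced differential on $QA$ is.

Let $\cA_n$ be the category of cdgas $A$ whose underlying graded algebra is isomorphic to $S_{A^0}(V)$, with $V$ of finite type and concentrated in degrees $1,\dots,n$. For a commutative $\kk$-algebra $R$, let $\cA_n(R)$ be the subcategory of objects with $A^0=R$ and morphisms that are the identity on $R$. Filtering by powers of $A^+$ gives two standard facts.
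\begin{itemize}
\item[-] Every $R$-linear section of $A^+\to QA$ induces an isomorphism of graded algebras $S_R(QA)\cong A$. We call its image a \textbf{module of generators}.
\item[-] A morphism $\phi$ in $\cA_n(R)$ is surjective in degrees $\le m$ if and only if $Q\phi$ is. It is injective if $Q\phi$ is degreewise split injective.
\end{itemize}

\subsection{Admissible rings}

For a cochain complex $M$, let $\tau_{\le m}M$ be the subcomplex consisting of $M^i$ for $i<m$ and the cocycles in degree $m$. We put $\tau_{\le\infty}M=M$. A contractible complex of finite type in positive degrees has the form $W\oplus dW$, where $W$ is of finite type and $d\colon W\to dW$ is bijective.

\begin{definition}
A commutative ring $R$ is \textbf{$n$-admissible} if every positive integer $j\le n/2$ is invertible in $R$, and no positive integer $j\le(n+1)/2$ is a zero divisor in $R$.
\end{definition}

\begin{lemma}\label{lem:poincare}
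Let $R$ be $n$-admissible. Let $K$ be a contractible complex of $R$-modules of finite type in positive degrees, and let $E$ be a complex of projective $R$-modules in non-negative degrees. Then $\tau_{\le n+1}(E\otimes S^b(K))$ is contractible for all $b\ge1$.
\end{lemma}

\begin{proof}
Passing to retracts, we may assume that $K$ is a direct sum of complexes $Rw\to R\,dw$. Then $S^b(K)$ is a direct sum of nonempty tensor products of the complexes
\[
R\,w(dw)^{j-1}\xrightarrow{\ 1\ }R\,(dw)^j\quad(|w|\text{ odd}),\qquad
R\,w^j\xrightarrow{\ j\ }R\,w^{j-1}dw\quad(|w|\text{ even}),
\]
with $j\ge1$. Let $P$ be such a product. If one of its factors is contractible, so is $E\otimes P$. Otherwise every factor is of the second kind, with $j$ not invertible, and so begins in degree $j|w|\ge 2j\ge n+1$. Then $E\otimes P$ vanishes in degrees $\le n$. If it is nonzero in degree $n+1$, there is only one factor, and $2j=n+1$. Since $j$ is not a zero divisor, $d$ is injective in that degree. Hence $\tau_{\le n+1}(E\otimes P)=0$.
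\end{proof}

\subsection{Homotopical structures}

A \textbf{model category without limits} is a category with weak equivalences, fibrations and cofibrations satisfying axioms MC2--MC5 of \cite{DS}. That is, the classes are closed under composition and retracts, and weak equivalences satisfy 2 out of 3. Cofibrations lift against acyclic fibrations, and acyclic cofibrations lift against fibrations. Every morphism has both of the corresponding factorizations.

A \textbf{CFO} \cite{Brown} is a category with finite products and two classes of morphisms, the weak equivalences and the fibrations, subject to the following conditions. Both classes contain the isomorphisms and are closed under composition, and weak equivalences satisfy 2 out of 3. Every map to the terminal object is a fibration. Pullbacks of (acyclic) fibrations exist and are (acyclic) fibrations. Every diagonal factors as a weak equivalence $X\to X^I$ followed by a fibration $X^I\to X\times X$, and $X^I$ is called a \textbf{path object}. By Brown's Factorization Lemma, every morphism in a CFO is a weak equivalence followed by a fibration.

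An \textbf{incomplete CFO} \cite[Def.\ 2.1]{RZ} satisfies the same axioms, except that the pullback of a non-acyclic fibration need not exist. When it exists, it must be a fibration.

\section{Lie $n$-algebras and Lie $n$-algebroids}\label{sec:lna}

\subsection{The category $\Lie(R)$}\label{sec:cats}

The category of \textbf{finite type Lie $n$-algebroids over $R$} is $\Lie(R):=\cA_n(R)^{\mathrm{op}}$. We write $\CE(L)$ for the cdga corresponding to an object $L$. The \textbf{tangent complex} of $L$ is the chain complex with $L_i=\Hom_R(Q\CE(L)^{i+1},R)$. A morphism $f$ induces a chain map $f_1$ of tangent complexes.

When $R=\kk$, the differentials are $R$-linear, and we write $\lnaft:=\Lie(\kk)$. For a field of characteristic zero, linear duality identifies this with the category of finite type Lie $n$-algebras and weak $L_\infty$-morphisms of \cite{Rog}. For $\kk=\R$ and $R=C^\infty(M)$, we get the Lie $n$-algebroids over the manifold $M$ \cite{BP}.

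\begin{definition}\label{def:classes}
A morphism $f$ in $\Lie(R)$ is
\begin{enumerate}
\item a \textbf{weak equivalence} if $f_1$ is a quasi-isomorphism,
\item a \textbf{fibration} if $f_1$ is surjective in all positive degrees,
\item a \textbf{cofibration} if $f_1$ is split injective in each degree $\le n-2$.
\end{enumerate}
\end{definition}

All proofs take place on the side of cdgas. We say that a morphism $\phi\colon B\to A$ in $\cA_n$ \textbf{satisfies (F)} if $A^0\otimes_{B^0}QB\to QA$ is split injective in each degree $\ge2$.

\begin{lemma}\label{lem:dual}
Let $f$ be a morphism in $\Lie(R)$, dual to $\phi\colon B\to A$.
\begin{enumerate}
\item $f$ is a fibration if and only if $\phi$ satisfies (F). It is a cofibration if and only if $\phi$ is surjective in degrees $\le n-1$.
\item $f$ is an acyclic fibration if and only if $Q\phi$ is an inclusion of complexes $QB\to QB\oplus K$ with $K$ contractible. It is an acyclic cofibration if and only if $Q\phi$ is a projection $QA\oplus K\to QA$ with $K$ contractible.
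\end{enumerate}
\end{lemma}

\begin{proof}
Statement (1) and the ``if'' parts of (2) follow by duality. If $f$ is a weak equivalence, then $f_1$ is a chain homotopy equivalence, since the complexes are projective and bounded below. Hence so is $Q\phi$. For an acyclic fibration, $f_1$ is also onto in degree $0$, because $H_0(f_1)$ is onto. For an acyclic cofibration with $n$ finite, $Q\phi$ is also onto in degree $n$, because $H^n(Q\phi)$ is onto. Finally, a degreewise split surjection that is a chain homotopy equivalence is a projection with contractible kernel.
\end{proof}

\subsection{Acyclic fibrations}

\begin{lemma}\label{lem:free}
Let $A\in\cA_n(R)$, and let $W$ be of finite type in degrees $1,\dots,n-1$. There is a morphism $A\to A\free W$ in $\cA_n(R)$, with $W\subseteq A\free W$ and $Q(A\free W)=QA\oplus W\oplus dW$, that has the following property. The extensions to $A\free W$ of any cdga morphism $A\to X$ correspond bijectively, by restriction, to the $R$-linear maps $W\to X$ of degree zero.

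Up to isomorphism, the morphisms $A\to A\free W$ are exactly the duals of the acyclic fibrations.
\end{lemma}

\begin{proof}
Since $W$ is projective, there is an additive map $\nabla\colon W\to A^1\otimes_RW$ with $\nabla(rw)=dr\otimes w+r\nabla w$. Let $\bar W$ be a copy of $W$ shifted up by one degree, and put
\[
A\free W:=A\otimes_RS_R(W\oplus\bar W),\qquad dw:=\bar w+\nabla w,\qquad d\bar w:=-d(\nabla w).
\]
Both formulas satisfy the Leibniz rule for multiplication by $R$, so they define a derivation. Its square vanishes on $A$ and $W$, hence also on $\bar W$. A linear map $W\to X$ extends uniquely, the image of $\bar w=dw-\nabla w$ being forced.

By Lemma \ref{lem:dual}, $A\to A\free W$ is dual to an acyclic fibration. Conversely, if $A\to A'$ is dual to an acyclic fibration, then $QA'=QA\oplus W\oplus dW$ for some $W$. Lifting $W$ to $A'$ gives a morphism $A\free W\to A'$. It is an isomorphism on $Q$, and hence an isomorphism.
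\end{proof}

By the universal property, the pushout of $A\to A\free W$ along a morphism $A\to X$ in $\cA_n$ is
\begin{equation}\label{eq:basechange}
X\to X\free{X^0\otimes_RW}.
\end{equation}

\subsection{Lifting properties}

\begin{proposition}\label{prop:lift}
\mbox{}
\begin{enumerate}
\item In $\Lie(R)$, cofibrations lift against acyclic fibrations.
\item Let $R$ be $n$-admissible, and let $q\colon X'\to X$ in $\cA_n(R)$ be dual to an acyclic cofibration. Then every morphism in $\cA_n$ satisfying (F) has the left lifting property with respect to $q$. In particular, acyclic cofibrations lift against fibrations in $\Lie(R)$.
\end{enumerate}
\end{proposition}

For the proof we use a lemma on square-zero extensions. Call a surjection of cdgas $q\colon X'\to X$ with kernel $M$ \textbf{elementary} if $M^0=0$, $X'^+M=0$, and $\tau_{\le n+1}M$ is a contractible complex of $X'^0$-modules.

\begin{lemma}\label{lem:elem}
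A morphism $i\colon B\to B'$ in $\cA_n$ satisfying (F) has the left lifting property with respect to every elementary surjection.
\end{lemma}

\begin{proof}
Let $\alpha\colon B\to X'$ and $\beta\colon B'\to X$ satisfy $q\alpha=\beta i$. Since $q$ is bijective in degree zero and $B'$ has a projective module of generators, $\beta$ lifts to a map of graded algebras $\psi\colon B'\to X'$. The maps $D=d\psi-\psi d$ and $E=\psi i-\alpha$ take values in $M$. Because $X'^+M=0$, they induce linear maps $D\colon QB'\to M$ and $E\colon QB\to M$, and these satisfy
\[
dD=-Dd,\qquad dE-Ed=D\circ Qi .
\]
Since $QB'$ vanishes above degree $n$, the first equation shows that $D$ lands in $\tau_{\le n+1}M$.

Let $h$ be a contraction of this complex. The map $hE$ vanishes on $QB^1$, since $M^0=0$. So (F) provides a $B'^0$-linear map $\eta\colon QB'\to M$ of degree $-1$ with $\eta\circ Qi=hE$. Put $\theta=hD+d\eta+\eta d$. Then
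\[
d\theta-\theta d=(dh+hd)D=D,\qquad \theta\circ Qi=h(dE-Ed)+dhE+hEd=E .
\]
Let $\psi'$ equal $\psi$ on $B'^0$ and $\psi-\theta$ on $B'^+$. It is an algebra map lifting $\beta$, it satisfies $\psi'i=\alpha$, and it commutes with $d$ on $B'^+$. For $r\in B'^0$, the element $d\psi'(r)-\psi'(dr)$ is then a cocycle in $M^1$. It vanishes because $M^0=0$ and $H^1(M)=0$.
\end{proof}

\begin{proof}[Proof of Prop.\ \ref{prop:lift}]
For (1), by Lemmas \ref{lem:dual} and \ref{lem:free} we must lift a linear map out of $W$ along a map that is onto in degrees $\le n-1$. This is possible because $W$ is projective.

For (2), write $QX'=QX\oplus K$ with $K$ contractible. The dg ideals $I_j=\ker q\cap(X'^+)^j$ satisfy $I_1=\ker q$ and $X'^+I_j\subseteq I_{j+1}$. Since $q$ maps $(X'^+)^j$ onto $(X^+)^j$, we have
\[
I_j/I_{j+1}\cong\ker\bigl(S^j(QX')\to S^j(QX)\bigr)=\bigoplus_{b=1}^jS^{j-b}(QX)\otimes S^b(K).
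\]
By Lemma \ref{lem:poincare}, each $X'/I_{j+1}\to X'/I_j$ is elementary. As $I_j$ vanishes in degrees $<j$, the algebra $X'$ is the limit of this tower. Now apply Lemma \ref{lem:elem} at each stage.
\end{proof}

\section{Pullbacks in $\Lie(R)$}\label{sec:pullbacks}

No admissibility is needed in this section.

\begin{proposition}\label{prop:pullback}
Let $f\colon L\to L''$ be a fibration and $g\colon L'\to L''$ any morphism in $\Lie(R)$.
\begin{enumerate}
\item If $f$ is acyclic, then its pullback along $g$ exists and is an acyclic fibration.
\item If the module $L_0\times_{L_0''}L_0'$ is finitely generated and projective, then the pullback of $f$ along $g$ exists and is a fibration.
\end{enumerate}
\end{proposition}

\begin{proof}
Statement (1) is \eqref{eq:basechange}. For (2), let $A,A',A''$ be the corresponding cdgas, with modules of generators $V,V',V''$. By (F), we may choose $V$ so that $V^{\ge2}$ is the direct sum of an isomorphic image of $V''^{\ge2}$ and a complement $V_\perp$. The pushout of cdgas $Y=A\otimes_{A''}A'$ is then, as a graded algebra,
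\[
Y=S_R\bigl(Y^1\oplus V'^{\ge2}\oplus V_\perp\bigr),\qquad Y^1=\mathrm{coker}(V''^1\to V^1\oplus V'^1).
\]
If $Y^1$ is projective, for instance over a field, we are done.

In general, the dual of $Y^1$ is $L_0\times_{L_0''}L_0'$. So the double dual $P$ of $Y^1$ is finitely generated projective, and
\begin{itemize}
\item[($*$)] every linear map from $Y^1$ to a finitely generated projective module factors uniquely through $P$.
\end{itemize}
Let $\rho\colon Y\to\tilde Y:=S_R(P\oplus V'^{\ge2}\oplus V_\perp)$ be the induced map. On $R$, $V'^{\ge2}$ and $V_\perp$, define the differential of $\tilde Y$ to be $\rho d$. To define it on $P$, choose an additive map $\nabla\colon P\to\tilde Y^2$ with $\nabla(ry)=dr\,y+r\nabla y$. The map $\rho d-\nabla\rho\colon Y^1\to\tilde Y^2$ is linear, so it equals $\lambda\rho$ for a linear map $\lambda$ on $P$. Put $d=\nabla+\lambda$ on $P$.

Then $d\rho=\rho d$. The derivation $d^2$ vanishes on $\rho(Y)$, so it is $R$-linear, and it vanishes on $P$ by ($*$). The same argument shows that every morphism from $Y$ to an object of $\cA_n(R)$, equal to the identity on $R$, factors uniquely through $\tilde Y$. Thus $\tilde Y$ is the pushout in $\cA_n(R)$, and $A'\to\tilde Y$ satisfies (F).
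\end{proof}

The hypothesis in (2) always holds if $R$ is a field or a Dedekind domain.

\section{A functorial path object}\label{sec:path}

Let $\cA_n^{\mathrm{adm}}\subseteq\cA_n$ be the full subcategory of those $A$ for which $A^0$ is $n$-admissible.

\begin{proposition}\label{prop:path}
There are a functor $C\colon\cA_n^{\mathrm{adm}}\to\cA_n^{\mathrm{adm}}$ and natural morphisms $\eps_0,\eps_1\colon A\to C(A)$ and $\pi\colon C(A)\to A$, all equal to the identity in degree zero, such that $\pi\eps_0=\pi\eps_1=\id$ and:
\begin{enumerate}
\item $\eps_0$ has the form $A\to A\free W$;
\item the map $QA\to QC(A)/\eps_0(QA)$ induced by $\eps_1$ is split injective in each degree $\ge2$.
\end{enumerate}
\end{proposition}

We first construct a functorial cdga $N(A)$ over an arbitrary ring, and then cut it down to an object of $\cA_n$.

\subsection{An algebra of iterated integrals}

Let $A\in\cA_n(R)$, and choose a module of generators $V$. Tensor products are over $R$. Write
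\[
A=\Lambda\otimes U,\qquad \Lambda=S_R(A^1),\qquad U=S_R(V^{\ge2})=R\oplus\bar U .
\]
Let $T=\bigoplus_{k\ge0}T_k$, where $T_k$ is the $k$-th tensor power of $\bar U$ shifted down by one degree. It is spanned by the words $[u_1|\cdots|u_k]$ of \textbf{length} $k$ and degree $\sum(|u_i|-1)$. The signed shuffle product makes $T$ a graded commutative algebra in which odd elements square to zero. Since every letter has positive degree, $T$ is of finite type. Put
\[
Z_k=A\otimes T_k,\qquad Z=\bigoplus_kZ_k,\qquad N=N(A)=Z\otimes U .
\]
We regard $A\subseteq Z\subseteq N$ as subalgebras. Let $\pi\colon N\to A\subseteq N$ be the algebra map that kills words of positive length and multiplies the two outer factors.

Let $h\colon N\to N$ be the map of degree $-1$, $A$-linear in the graded sense, given by
\[
h(Z)=0,\qquad h([u_1|\cdots|u_k]\otimes u)=(-1)^{|[u_1|\cdots|u_k]|}\,[u_1|\cdots|u_k|u]\quad(u\in\bar U).
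\]
Then $\ker h=Z$, $h^2=0$, $\pi h=0$, and $h\colon Z_k\otimes\bar U\to Z_{k+1}$ is bijective. Moreover,
\begin{equation}\label{eq:RB}
hx\cdot hy=h\bigl(x\cdot hy-(-1)^{|x|}hx\cdot y\bigr)\qquad(x,y\in N).
\end{equation}
For $x,y\in Z\otimes\bar U$, this is the recursion for the shuffle product according to the last letter. If $x$ or $y$ lies in $Z$, both sides vanish. One may think of $h$ as integration along a path, and of \eqref{eq:RB} as integration by parts.

For $f\in A^1$, let $\delta f$ be the component of $df$ in the second summand of $A^2=\Lambda^2\oplus V^2$. The map $\delta$ is $R$-linear. Define a map of graded $R$-algebras $\eps\colon A\to N$ by
\[
\eps(u)=1\otimes1\otimes u\quad(u\in U),\qquad \eps(f)=f+h\eps(\delta f)\quad(f\in A^1).
\]
Then $\pi\eps=\id$ and $\eps(\Lambda)\subseteq Z=\ker h$. Consequently
\begin{equation}\label{eq:transport}
\eps(f)=f+h\eps(df)\qquad(f\in A^1).
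\end{equation}
In particular, $\eps(dr)=dr$ for $r\in R$. Note that $N$ is generated from $A$ and $\eps(U)$ by products and by $h$.

\begin{claim}\label{claim:diff}
$N$ has a differential making it a cdga, for which $A\subseteq N$, $\eps$ and $\pi$ are cdga morphisms and $dh+hd=\id-\pi$.
\end{claim}

\begin{proof}
Starting with the given differential on $Z_0=A$, define $d$ on $Z_k\otimes U$ and then on $Z_{k+1}$ by
\begin{equation}\label{eq:d}
\begin{aligned}
d(z\,\eps(u))&=dz\,\eps(u)+(-1)^{|z|}z\,\eps(du)&&(z\in Z_k,\ u\in U),\\
d(hx)&=x-\pi x-h(dx)&&(x\in Z_k\otimes\bar U).
\end{aligned}
\end{equation}
At each stage $d$ satisfies the Leibniz rule for multiplication by $A$, because $h$ and $\pi$ are $A$-linear. Together with $\eps(dr)=dr$, this shows that the first formula is well defined on the tensor product over $R$.

\emph{The Leibniz rule.} We use induction on the total length of the two factors. By the first formula in \eqref{eq:d}, it suffices to treat a product $hx\cdot hy$ with $x\in Z_{k}\otimes\bar U$ and $y\in Z_{l}\otimes\bar U$. Put $\sigma=(-1)^{|x|}$ and $w=x\,hy-\sigma\,hx\,y$. Then $w\in Z_{k+l+1}\otimes\bar U$, $hw=hx\,hy$ and $\pi w=0$. The inductive hypothesis and \eqref{eq:d} give
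\[
dw=\bigl(dx\,hy+\sigma\,h(dx)\,y\bigr)-\sigma\bigl(x\,h(dy)-\sigma\,hx\,dy\bigr)-\sigma\,x\,\pi y+\sigma\,\pi x\,y .
\]
Applying $h$, and using \eqref{eq:RB} on the two bracketed terms, we get
\[
h(dw)=h(dx)\,hy-\sigma\,hx\,h(dy)-\sigma\,hx\,\pi y+\pi x\,hy .
\]
Therefore
\[
d(hx\,hy)=w-h(dw)=(x-\pi x-h\,dx)\,hy-\sigma\,hx\,(y-\pi y-h\,dy),
\]
which is the Leibniz rule.

\emph{The homotopy formula.} It holds on $Z\otimes\bar U$ by definition, and trivially on $A$. For $z=hx\in Z_{k+1}$, we have $hz=\pi z=0$ and $h(dz)=hx=z$.

\emph{The maps $\pi$ and $\eps$.} The derivation $\pi d-d\pi$ vanishes on $A$, on $\eps(U)$ and on the image of $h$, so it is zero. The derivation $D=d\eps-\eps d$ vanishes on $U$. For $f\in A^1$, Eq.\ \eqref{eq:transport} and the homotopy formula give
\[
D(f)=-h\,d\eps(df)=-hD(df).
\]
Hence $D(A^1)\subseteq Z$. Since $\eps(\Lambda)\subseteq Z$, it follows that $D(\Lambda)\subseteq Z$. So $D(df)=D(df-\delta f)$ lies in $\ker h$, and $D(f)=0$. Thus $D=0$.

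\emph{The square of $d$.} The derivation $d^2$ vanishes on $A$ and $\eps(U)$. It commutes with $h$ by the homotopy formula, so it is zero.
\end{proof}

\begin{claim}\label{claim:functor}
Let $\phi\colon A\to A'$ be a morphism in $\cA_n$. For any choices of generators, there is a unique cdga morphism $\Phi\colon N(A)\to N(A')$ extending $\phi$ with $\Phi\eps=\eps'\phi$ and $\Phi h=h'\Phi$. It satisfies $\Phi\pi=\pi'\Phi$. In particular, $N$ is a functor.
\end{claim}

\begin{proof}
Uniqueness is clear. Define $\Phi$ recursively by $\Phi|_A=\phi$ and
\[
\Phi(z\,\eps(u))=\Phi(z)\,\eps'\phi(u)\quad(z\in Z_k,\ u\in U),\qquad \Phi(hx)=h'\Phi(x)\quad(x\in Z_k\otimes\bar U).
\]
Since $\Phi(Z)\subseteq Z'=\ker h'$, the identity $\Phi h=h'\Phi$ holds on all of $N$. Eq.\ \eqref{eq:RB} and induction on total length show that $\Phi$ is multiplicative.

For $f\in A^1$ we have $\phi(df-\delta f)\in\Lambda'$. So by \eqref{eq:transport},
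\[
\Phi\eps(f)=\phi f+h'\eps'\phi(\delta f)=\phi f+h'\eps'(d\phi f)=\eps'\phi(f).
\]
Hence $\Phi\eps=\eps'\phi$. The algebra maps $\Phi\pi$ and $\pi'\Phi$ agree on $A$ and $\eps(U)$, and both kill the image of $h$, so they are equal. Finally, the derivation $D=d\Phi-\Phi d$ vanishes on $A$ and $\eps(U)$ and satisfies $Dh=-h'D$. So $D=0$.
\end{proof}

\subsection{The indecomposables of $N$}

Put
\[
F=N/A^+N=T\otimes U,\qquad K=QF=QN/QA .
\]
As a graded module, $K=QT\oplus V^{\ge2}$. The differential of $F$ is $R$-linear, and $h$ induces a contraction of $F^+$.

Define the \textbf{weight} of an element of $F$ to be its degree plus its length. Let $d_0$ be the differential we would get if the differential of $A$ were zero. By \eqref{eq:d}, $d_0$ lowers length by exactly one, and $d-d_0$ does not lower length. So $d_0$ preserves weight, and $d-d_0$ raises it. In each degree only finitely many weights occur.

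We use the Hopf--Borel theorem \cite[Prop.\ 7.8, Thm.\ 7.11]{MM}. It says that a connected commutative Hopf algebra of finite type over a perfect field is, as an algebra, a tensor product of algebras with one generator $y$. Each factor is exterior or polynomial or, in characteristic $p$, a polynomial algebra truncated by a relation $y^{p^r}=0$.

\begin{lemma}\label{lem:field}
Suppose $R$ is a field of characteristic $p$, where we put $p=\infty$ in characteristic zero.
\begin{enumerate}
\item There is a graded subspace $Y\subseteq T$ such that $S(Y)\to T$ is bijective in degrees $<2p$.
\item $H^m(QF,d_0)=0$ for all $m\le2p-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The cdga $(F,d_0)$ depends only on the graded vector space $V^{\ge2}$, so we may assume that $R$ is a prime field. We write $d$ for $d_0$. Deconcatenation makes $T$ a Hopf algebra. Let $Y$ be the span of the generators given by the Hopf--Borel theorem, and put $E=S(Y)\otimes U$. Odd generators square to zero, so the kernel of the surjection $E\to F$ is generated by powers $y^{p^r}$ of even generators. It therefore vanishes in degrees $<2p$, which proves (1). In degree $2p$, it is contained in $\{y^p: y\in Y^2\}$.

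Suppose (2) fails. Choose $m\le 2p-2$ minimal, and then a weight $\omega$ minimal, such that $H^m(QF)$ is nonzero in weight $\omega$. Let $z\in F^m$ of weight $\omega$ represent a nonzero class, so that $dz$ is decomposable. For $1\le i\le m$, choose a weight-graded subspace $W^i\subseteq F^i$ mapping isomorphically onto a complement of the cocycles in $QF^i$. This gives a cdga morphism
\[
\phi\colon G=S(W\oplus dW)\to F
\]
with $Q\phi$ injective. By minimality, the image of $\phi$ contains all elements of degree $<m$, and all elements of degree $m$ and weight $<\omega$. Hence $dz=\phi(g)$ for some $g\in G^{m+1}$.

We claim that $dg=0$. The generators of $G$ have degree $<2p$, so $\phi$ lifts to a map of graded algebras $G\to E$. This map is injective on indecomposables, so we may regard $G$ as the subalgebra of $E$ generated by part of a basis of generators. Then $dg$ lies in the kernel of $E\to F$, which proves the claim unless $m+2=2p$. In that case $dg=y^p$ with $y\in Y^2$. But $dg$ lies in the ideal generated by $dW$, and the quotient of $E$ by this ideal is a free algebra. So the class of $y$ in $QE^2=Y^2\oplus V^2$ lies in $dW^1$. Now $F^1$ consists of the words $[u]$ with $u\in V^2$, and $d[u]=\eps(u)$. Hence $dW^1\subseteq V^2$ and $y=0$, which proves the claim.

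The field $R$ is $(2p-2)$-admissible, so $H^{m+1}(G)=0$ by Lemma \ref{lem:poincare}. Write $g=dg'$. Then $z-\phi(g')$ is a cocycle in $F^+$, and hence a coboundary. So in $QF^m$, the class of $z$ is an element of $W^m$ plus a coboundary. As it is a cocycle, it is a coboundary. This is a contradiction.
\end{proof}

\begin{claim}\label{claim:trunc}
Suppose $R$ is $n$-admissible. There is a morphism $\iota\colon A\free W\to N$ under $A$, for some $W$ as in Lemma \ref{lem:free}, such that:
\begin{enumerate}[(a)]
\item $\iota$ is injective in degrees $\le n+1$;
\item $Q\iota$ is injective, with image $\tau_{\le n}QN$.
\end{enumerate}
\end{claim}

\begin{proof}
Call $m\le\infty$ \emph{good} if $m<2p$ whenever $R$ has a residue field of characteristic $p>0$. We make two observations for a good $m$.

First, $QT$ is of finite type in degrees $\le m$, and $T$ agrees with the free algebra on $QT$ in those degrees. To see this, assume that $R$ is local. Lift a basis of the space $Y^{\le m}$ of Lemma \ref{lem:field}(1) from the residue field to $T$. The resulting map from a free algebra to $T$ is, in each degree $\le m$, a map of finite free modules that is bijective over the residue field. So it is bijective. In general, each $QT^i$ with $i\le m$ is therefore finitely presented and locally free, and the observation follows. The same statement then holds for $N$ and $QN$.

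Second, let $\kappa$ be a residue field of $R$. By Lemma \ref{lem:field}(2) and the weight filtration, $(K\otimes\kappa,d)$ is exact in degrees $\le m-1$. A map of finitely generated projective modules that is injective over every residue field is split injective. So, starting with $W^0=0$, we can successively choose complements
\[
K^i=dW^{i-1}\oplus W^i\qquad(i\le m),
\]
and for any such choices, $d\colon W^i\to K^{i+1}$ is split injective for $i\le m-1$.

By admissibility, $m=n$ is good. Put $W=\bigoplus_{i\le n-1}W^i$, and lift it to $N$ to obtain $\iota$. Then $Q\iota$ is degreewise split injective, and it is bijective in degrees $<n$. If $n=\infty$, we are done.

Otherwise, it remains to prove (a), and to prove that $d$ is injective on $W^n$, which gives (b) because $QA^{n+1}=0$. Both statements assert the injectivity of maps out of projective modules. We may therefore check them after inverting the integer $\lfloor(n+1)/2\rfloor$, which is not a zero divisor. The construction of $N$ commutes with this localization, and afterwards $m=n+1$ is good. The second observation then shows that $d$ is injective on $W^n$. The first shows that $N$ is free in degrees $\le n+1$, and (a) follows because $Q\iota$ is degreewise split injective.
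\end{proof}

\subsection{The proof of Proposition \ref{prop:path}}

\begin{proof}
For each $A$, choose $\iota\colon C(A):=A\free W\to N(A)$ as in Claim \ref{claim:trunc}. We show that every cdga morphism $\beta\colon B\to N(A)$ with $B\in\cA_n$ factors uniquely through $\iota$.

By (b), $\iota$ is onto in degrees $<n$, and its image in degree $n$ consists of all elements with decomposable differential. Every element of $B^n$ has decomposable differential, since $QB^{n+1}=0$. So $\beta$ sends $B^0$ and the generators of $B$ into the image of $\iota$. By (a), there is a unique map of graded algebras $\beta'\colon B\to C(A)$ with $\iota\beta'=\beta$. The derivation $d\beta'-\beta'd$ vanishes on $B^0$ and on the generators, again by (a). So $\beta'$ is a cdga morphism.

Define $\eps_0$ and $\eps_1$ by factoring the inclusion $A\subseteq N(A)$ and the map $\eps$ through $\iota$. The required projection is $\pi\iota$. For $\phi\colon A\to A'$, define $C(\phi)$ by factoring $N(\phi)\iota$ through $\iota'$. Uniqueness and Claim \ref{claim:functor} give functoriality and naturality.

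Property (1) holds by construction. For (2), the composite
\[
QA\xrightarrow{\ \eps_1\ }QC(A)/\eps_0(QA)\longrightarrow K=QT\oplus V^{\ge2}\longrightarrow V^{\ge2}
\]
is bijective in degrees $\ge2$.
\end{proof}

\begin{cor}\label{cor:factor}
Every morphism $\phi\colon B\to X$ in $\cA_n^{\mathrm{adm}}$ factors functorially as $B\to P\to X$, where $B\to P$ satisfies (F) and $P\to X$ is dual to an acyclic cofibration in $\Lie(X^0)$.
\end{cor}

\begin{proof}
Let $P$ be the pushout of $\eps_0\colon B\to C(B)$ along $\phi$. By \eqref{eq:basechange}, $X\to P$ is dual to an acyclic fibration. Its retraction $P\to X$, induced by $\phi\pi$, is surjective, and so is dual to an acyclic cofibration. The map $B\to P$ induced by $\eps_1$ satisfies (F) by Prop.\ \ref{prop:path}(2), because $QP/QX=X^0\otimes_{B^0}(QC(B)/\eps_0QB)$.
\end{proof}

\section{$\Lie(R)$ as a model category without limits}\label{sec:main}

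\begin{theorem}\label{thm:main}
Let $R$ be a commutative $\kk$-algebra and $1\le n\le\infty$. Equip $\Lie(R)$ with the three classes of Def.\ \ref{def:classes}. The following are equivalent.
\begin{enumerate}[(i)]
\item $R$ is $n$-admissible.
\item Every morphism factors as a weak equivalence followed by a fibration.
\item $\Lie(R)$ is a model category without limits, and both factorizations are functorial.
\end{enumerate}
If $R=\kk$ is a field or a Dedekind domain, these are also equivalent to:
\begin{enumerate}[(i),start=4]
\item $\lnaft$ is a CFO.
\end{enumerate}
In that case the CFO has functorial path objects.
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(iii). Closure under composition and retracts, and 2 out of 3, can be read off from the tangent complexes. The lifting axioms are Prop.\ \ref{prop:lift}. The functorial factorization as an acyclic cofibration followed by a fibration is Cor.\ \ref{cor:factor}. For the other one, let $\phi\colon B\to X$ be a morphism in $\cA_n(R)$, and put $W=\bigoplus_{1\le i\le n-1}X^i$. This module is of finite type, and it depends functorially on $X$. In the factorization
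\[
B\to B\free W\to X,
\]
the first map is dual to an acyclic fibration. The second is onto in degrees $\le n-1$, so it is dual to a cofibration.

(iii)$\Rightarrow$(ii) is immediate.

(ii)$\Rightarrow$(i). Suppose $R$ is not $n$-admissible, so that $n\ge3$. Let $G=S_R(a,x)$, with $|a|=2$, $da=x$ and $d(R)=0$. Then $G$ has a cocycle $c$ that is not exact, with $4\le|c|\le n+1$. Indeed, if $j\le n/2$ is not invertible, take $c=a^{j-1}x$. If $j\le(n+1)/2$ and $jr=0$ with $r\ne0$, take $c=ra^j$. Let
\[
A=G\otimes S_R(z),\qquad |z|=|c|-1,\qquad dz=c .
\]
This is an object of $\cA_n(R)$. By (ii), the augmentation $A\to R$ factors as $A\xrightarrow{\phi}P\to R$, where $\phi$ satisfies (F) and $QP$ is contractible. The composite $G\to A\to P$ also satisfies (F), and $QG$ is contractible. So this composite is dual to an acyclic fibration. By Lemma \ref{lem:free} it has a retraction $\rho\colon P\to G$. But then $c=d(\rho\phi z)$ is exact in $G$, a contradiction.

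Now let $R=\kk$ be a field or a Dedekind domain. Brown's Factorization Lemma gives (iv)$\Rightarrow$(ii). Conversely, assume (i). Tensor products of cdgas give finite products in $\lnaft$, and every map to the terminal object $0$ is a fibration. The pullback axioms are Prop.\ \ref{prop:pullback}. By Prop.\ \ref{prop:path}, the diagram
\[
A\otimes A\xrightarrow{(\eps_0,\eps_1)}C(A)\xrightarrow{\ \pi\ }A
\]
is dual to a functorial path object. The remaining axioms are clear.
\end{proof}

\begin{cor}
The category $\lnaft$, with the classes of Def.\ \ref{def:classes}, is a CFO for all $n$ over a field of characteristic zero, exactly for $n\le2p-2$ over a field of characteristic $p$, and exactly for $n\le3$ over $\Z$. In these cases, every category of diagrams of a fixed small shape in $\lnaft$ is a CFO, with objectwise weak equivalences and fibrations.
\end{cor}

\begin{proof}
The ranges restate admissibility. For diagrams, form products, pullbacks and the functorial path objects objectwise.
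\end{proof}

For example, a finite type Lie $n$-algebra on which a group acts by weak automorphisms has an equivariant path object of finite type.

\begin{remark}\label{rmk:coprod}
The omitted axiom fails for every $n$. Over a field, suppose that $L$ is a coproduct in $\lnaft$ of two copies of the one-dimensional Lie algebra. Then $L_0$ maps onto every finite-dimensional Lie algebra with two generators. This is impossible, since such Lie algebras have unbounded dimension.
\end{remark}

\begin{remark}\label{rmk:pd}
Over a field of characteristic $p$, one may instead define Lie $n$-algebras and their morphisms by graded alternating multilinear maps. This replaces $S(V)$ by the free divided power algebra $\Gamma(V)$, with differentials and morphisms compatible with divided powers. For this definition, statements (ii)--(iv) of Thm.\ \ref{thm:main} hold exactly when $n\le2p-3$.

Indeed, $S(V)\to\Gamma(V)$ is bijective in degrees $<2p$, and objects and morphisms are specified by data and equations in degrees $\le n+2$. So the two categories coincide when $n\le2p-3$. For $n\ge2p-2$, repeat the proof of (ii)$\Rightarrow$(i) with $G=\Gamma(w,x)$, where $|w|=1$ and $dw=x$. The element $c=w\,\gamma_{p-1}(x)$ has degree $2p-1\le n+1$. It is closed because $dc=p\,\gamma_p(x)=0$. It is not exact because $G^{2p-2}$ is spanned by the cocycle $\gamma_{p-1}(x)$. The retraction exists as before, since $P\cong G\otimes\Gamma(W\oplus dW)$ by the argument of Lemma \ref{lem:free}.
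\end{remark}

\section{Small path objects in characteristic zero}\label{sec:small}

Assume that $\Q\subseteq\kk$. In this case there is a functorial path object whose tangent complex depends only on the tangent complex of $L$. It uses polynomial forms of bounded degree, a device familiar from tame de Rham theory \cite{CP}. Here we bound the polynomial degree of a form by the cohomological degree of its coefficient.

Let $\Omega_j\subseteq\Q[t,dt]$ be spanned by $t^k$ for $0\le k\le j$ and $t^{k-1}dt$ for $1\le k\le j$. For a cdga $X$, put
\[
X^I:=\bigoplus_{j\ge0}X^j\otimes_\Q\Omega_j\subseteq X\otimes_\Q\Q[t,dt].
\]
This is a sub-cdga, since $\Omega_i\Omega_j\subseteq\Omega_{i+j}$ and $d\Omega_j\subseteq\Omega_j\subseteq\Omega_{j+1}$. It comes with the evaluations $\ev_0,\ev_1\colon X^I\to X$ and the inclusion of constants. Write $D(L_i)$ for the chain complex $\id\colon L_i\to L_i$ in degrees $i$ and $i-1$.

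\begin{proposition}\label{prop:small}
For $A\in\cA_n$, the functor $X\mapsto\Hom(A,X^I)$ on cdgas is represented by $A\free W$, where $W^j=(QA^{j+1})^{\oplus j}$. The resulting functor of $A$ has all the properties listed in Prop.\ \ref{prop:path}. In particular, $\lnaft$ has a functorial path object whose tangent complex is naturally isomorphic to
\[
L\oplus\bigoplus_{i\ge1}D(L_i)^{\oplus i}.
\]
\end{proposition}

\begin{proof}
Choose generators $V$. Given $\psi\colon A\to X^I$ and $v\in V^{j+1}$, let $y_k(v)\in X^j$ be the coefficient of $t^{k-1}dt$ in $\psi(v)$, for $1\le k\le j$. By Lemma \ref{lem:free}, the morphism $\ev_0\psi$ and the linear maps $y_k$ define a morphism $A\free W\to X$. This assignment is natural in $X$.

We show that it is bijective for each $X_j:=X/X^{>j}$, by induction on $j$. The general case follows by taking the limit. For $j=0$ there is nothing to prove. For $j\ge1$, the map
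\[
X_j^I\to X_{j-1}^I\times_{X_{j-1}}X_j
\]
defined using $\ev_0$ is an elementary surjection. Its kernel $M=X^j\otimes\ker(\ev_0|_{\Omega_j})$ is an isomorphism $M^j\to M^{j+1}$, and $M^{j+1}\cong(X^j)^{\oplus j}$. By Lemma \ref{lem:elem}, applied to $\kk\to A$, every morphism from $A$ to the fiber product lifts. The lifts form a torsor under the linear chain maps $QA\to M$, and these correspond to arbitrary linear maps $V^{j+1}\to M^{j+1}$. So the lifts correspond exactly to the choices of $y_1,\dots,y_j$ on $V^{j+1}$. This completes the induction.

The Yoneda lemma gives functoriality. The evaluations give $\eps_0$ and $\eps_1$, and the constants give $\pi$. For the universal $\psi$, the image of a decomposable element has decomposable coefficients. Integrating the $dt$-component of $d\psi(v)=\psi(dv)$ therefore gives
\[
\eps_1(v)-\eps_0(v)\equiv(-1)^j\sum_{k=1}^j\tfrac1k\,dy_k(v)
\]
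modulo $W$ and decomposables. This proves property (2). For the same reason, a morphism $\phi$ sends $y_k(v)$ to $y_k(Q\phi(v))$ modulo decomposables, which gives the last statement.
\end{proof}

Every path object contains at least one copy of each $D(L_i)$ in addition to $L$. This lower bound cannot be attained functorially.

\begin{proposition}
Let $\kk$ be a field of characteristic zero and $n\ge6$. There is no functorial path object on $\lnaft$ whose tangent complex always has the graded dimension of $L\oplus\bigoplus_{i\ge1}D(L_i)$.
\end{proposition}

\begin{proof}
Suppose that $C$, with $\eps_0,\eps_1,\pi$, is dual to such a path object. We apply it to polynomial algebras $A$ on even generators with zero differential, and write $a_i=\eps_i(a)$. By Lemmas \ref{lem:free} and \ref{lem:poincare}, $\eps_0$ is a quasi-isomorphism of cdgas. Hence $a_1-a_0$ is exact, and so is every odd cocycle. For each generator $v$, choose $\bar v$ with $d\bar v=v_1-v_0$. By (F) and the dimension hypothesis, the elements $v_0,v_1,\bar v$ freely generate $C(A)$.

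For $A=\kk[u]$, the element $\bar u$ is unique. For any $a\in A$ of even degree between $2$ and $6$, let $\bar a$ be the image of $\bar u$ under the map induced by $u\mapsto a$. Then $\bar a$ is natural in $(A,a)$, and $d\bar a=a_1-a_0$.

Take $A=\kk[u,v]$ with $|v|=2$ and $|u|\in\{2,4\}$. The cocycles of degree $|u|+1$ in $C(A)$ are the multiples of $d(\bar u\bar v)$. So for some scalar $\mu$,
\[
\overline{uv}=\bar u\,\bigl(\mu v_1+(1-\mu)v_0\bigr)+\bar v\,\bigl(\mu u_0+(1-\mu)u_1\bigr).
\]
When $|u|=2$, symmetry forces $\mu=1/2$. Now let $\mu$ be the scalar for $|u|=4$, and substitute $u=ab$ and $v=c$ in $\kk[a,b,c]$, with all three generators of degree $2$. Modulo $a_0,b_0,c_0$, we get
\[
\overline{abc}=\tfrac\mu2\,(\bar a\,b_1c_1+\bar b\,a_1c_1)+(1-\mu)\,\bar c\,a_1b_1 .
\]
This must be symmetric in $a,b,c$, so $\mu=2/3$. The same computation modulo $a_1,b_1,c_1$ gives $\mu=1/3$, a contradiction.
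\end{proof}

\section{Lie $n$-algebroids over varying manifolds}\label{sec:smooth}

Let $\kk=\R$. Let $\Algd$ be the opposite of the full subcategory of $\cA_n$ consisting of those $A$ for which $A^0$ is the algebra of smooth functions on a manifold. These are the smooth Lie $n$-algebroids, or $NQ$-manifolds of degree at most $n$, with morphisms covering arbitrary smooth maps \cite{BP}.

Call a morphism a \textbf{fibration} if its dual satisfies (F). This means that its linear part is fiberwise surjective in positive degrees. Call it a \textbf{weak equivalence} if it covers a diffeomorphism and its linear part is a quasi-isomorphism on sections. Over a point, these are the classes of \cite{Rog}. Equivalences of Morita type, which change the base, are not considered here.

\begin{theorem}\label{thm:smooth}
For every $1\le n\le\infty$, the category $\Algd$ is an incomplete CFO with functorial path objects. Every morphism factors functorially as a weak equivalence followed by a fibration.
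\end{theorem}

\begin{proof}
The product of Lie $n$-algebroids over $M$ and $M'$ is their external sum over $M\times M'$. The axioms on isomorphisms, composition, 2 out of 3 and maps to the terminal object are clear. Pullbacks of acyclic fibrations are given by Lemma \ref{lem:free} and \eqref{eq:basechange}. The factorization is Cor.\ \ref{cor:factor}. The path object of Prop.\ \ref{prop:path}, or that of Prop.\ \ref{prop:small}, is functorial for all morphisms in $\cA_n$. Its map to the product covers the diagonal of the base, and it is a fibration by property (2) of Prop.\ \ref{prop:path}.

It remains to show that a pullback of a fibration is a fibration whenever it exists. Right lifting properties are stable under pullback. So it suffices to show that the fibrations are exactly the morphisms that lift against the acyclic cofibrations of all the categories $\Lie(C^\infty(M))$. Fibrations do so by Prop.\ \ref{prop:lift}(2). Conversely, suppose that $f$ does, and factor $f=q\circ\jmath$ as in Cor.\ \ref{cor:factor}. Lifting $\jmath$ against $f$ gives a morphism $r$ with $r\jmath=\id$ and $fr=q$. Then $r$ covers the identity. Since $q$ is fiberwise surjective in positive degrees, so is $f$.
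\end{proof}

The word ``incomplete'' is needed here: every smooth map of manifolds, viewed as a morphism of zero algebroids, is a fibration.

\end{document}
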